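# Prescribing the automorphism group of a Toeplitz subshift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be any $\mathbb Z^k$-odometer. We prove that the automorphism groups of Toeplitz subshifts over $K$ are exactly the countable subgroups of $K$ containing $\mathbb Z^k$. For $k=1$ this answers a question of Donoso, Durand, Maass and Petite. For an arbitrary countably infinite residually finite group, we show that the upper bound in a theorem of Gómez and Petite is attained. We also show that the smallest automorphism group over any odometer is the FC-centre of the acting group.

## 1. Introduction

Let $G$ be a countably infinite residually finite group. A *$G$-odometer* is a group $K=\varprojlim G/G_n$, where the $G_n$ are decreasing normal subgroups of finite index with trivial intersection. The dense subgroup $G$ acts on $K$ by left multiplication.

A *Toeplitz subshift over $K$* is a minimal $G$-subshift $X$ with a factor map $\pi:X\to K$ that has a one-point fibre. Then $K$ is the maximal equicontinuous factor of $X$. Each automorphism $\varphi$ of $X$ satisfies $\pi(\varphi x)=\pi(x)h^{-1}$ for a unique $h\in K$, and $\varphi\mapsto h$ is an injective homomorphism [GP, §2]. We therefore regard $\operatorname{Aut}(X)$ as a subgroup of $K$. It is countable by the Curtis–Hedlund–Lyndon theorem. The problem is to decide which subgroups occur.

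### Previous results

Let $\zeta_0=1,\zeta_1,\dots,\zeta_s\in K$ lie in distinct $G$-orbits, and put
$$P=\bigcap_{i=0}^s\zeta_i^{-1}G\zeta_i\le G .$$
Gómez and Petite [GP, Theorem 4.1] construct a Toeplitz subshift over $K$ with
$$C_G(\Theta)\le \operatorname{Aut}(X)\le P,$$
where $C_G(\Theta)$ is the centralizer of a finite set of translates of the $\zeta_i$. They deduce that $G$ always occurs. They also deduce that the centre $Z(G)$ occurs, over congruence odometers, for the Heisenberg group and for $\mathrm{GL}_m(\mathbb Z)$, $\mathrm{SL}_m(\mathbb Z)$ and $\mathrm{PSL}_m(\mathbb Z)$.

For $G=\mathbb Z$, several larger groups have been realized over odometers chosen to suit the group:

- Bułatek and Kwiatkowski [BK] realized direct sums of $\mathbb Z$ and infinitely many finite cyclic groups.
- Salo [S] realized $\langle(5/2)^i:i\ge0\rangle\le\mathbb Q$.
- Donoso, Durand, Maass and Petite [DDMP] gave further infinitely generated examples, and realized every infinite finitely generated abelian group with cyclic torsion.

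The paper [DDMP] ends by asking: "Given a countable subgroup of an odometer $\mathbb Z_{(p_n)}$, can we find a Toeplitz subshift whose automorphism group realizes this group? In particular, does there exist a Toeplitz subshift whose automorphism group contains an infinite countable direct sum of $\mathbb Z$?"

### New results

**Theorem A.** *Let $G=\mathbb Z^k$ with $k\ge1$, let $K$ be any $G$-odometer, and let $\Gamma\le K$. There is a Toeplitz subshift $X$ over $K$ with $\operatorname{Aut}(X)=\Gamma$ if and only if $\Gamma$ is countable and contains $G$.*

*Moreover, given $e\in G\setminus\{0\}$, one can arrange that $(X,e)$ is conjugate to a binary $\mathbb Z$-subshift of zero entropy.*

So the first question of [DDMP] has a positive answer, subject only to the necessary condition that the subgroup contain the shift. The second has a positive answer too. The dyadic odometer contains a free abelian group of countably infinite rank that contains $1$, so $\bigoplus_{\mathbb N}\mathbb Z$ is the full automorphism group of a dyadic Toeplitz subshift.

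For general $G$, let $FC(G)$ be the subgroup of elements with finite conjugacy class.

**Theorem B.** *Let $G$, $K$, $\zeta_0,\dots,\zeta_s$ and $P$ be arbitrary as above.*

1. *Every Toeplitz subshift $X$ over $K$ satisfies $FC(G)\le\operatorname{Aut}(X)$.*
2. *Let $H=P$ or $H=FC(G)$. There is a Toeplitz subshift over $K$ with $\operatorname{Aut}(X)=H$, whose fibres have $i+2$ points over $G\zeta_i$ and one point elsewhere.*
3. *If $G$ is a non-abelian free group of finite rank and $K$ is its profinite completion, the conclusion of (2) holds for every subgroup $H\le P$.*

Part (2) replaces the double inclusion of [GP] by an equality. By (1) and (2), over any odometer, $\operatorname{Aut}(X)=Z(G)$ is attainable **if and only if** $FC(G)=Z(G)$. This holds, for example, for all torsion-free nilpotent groups. It fails for the infinite dihedral group. We do not claim a full classification for non-abelian $G$.

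Theorem A is proved by intersecting subshifts that carry more and more automorphisms. This scheme goes back to the minimal subshift of Boyle, Lind and Rudolph whose automorphism group contains $\mathbb Q$ [BLR]. Our approximating subshifts are spaces of tilings by parallelepipeds, in the spirit of de Bruijn's multigrids [dB]. The main step is Proposition 4, which adapts such tilings to an arbitrary odometer. Theorem B uses semicocycles, as in [GP].

## 2. Frames

In Sections 2–6 we take $G=\mathbb Z^k$, write $K$ additively, and fix $e\in G\setminus\{0\}$.

### Tiling spaces and codes

Let $\Delta\le K$ be finitely generated. Let $A_1,\dots,A_d$ be finite alphabets whose letters have *weights* in $\Delta$. The weight of a word is the sum of the weights of its letters. Put $Y=\prod_iA_i^{\mathbb Z}$, and call the components $y_i$ of $y\in Y$ its *tracks*.

The *vertices* $S(y_i,m)$ of a track are defined by $S(y_i,0)=0$ and
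$$S(y_i,m+1)-S(y_i,m)=\text{the weight of }y_i(m).$$
For $n\in\mathbb Z^d$ put $S(y,n)=\sum_iS(y_i,n_i)$, and let $\sigma^n$ shift the $i$th track by $n_i$.

Let $X(\Delta;A_1,\dots,A_d)$ be the quotient of $Y\times\Delta$, with $\Delta$ discrete, by the relations
$$[y,\gamma]=[\sigma^ny,\gamma-S(y,n)].$$
It is the orbit space of a $\mathbb Z^d$-action, so the quotient map is open. The group $\Delta$ acts on it by translating the second coordinate.

A *code* $\theta$ from $(A_i')$ to $(A_i)$ assigns to each letter of $A_i'$ a nonempty word over $A_i$ of the same weight. We require that distinct letters of $A_i'$ receive distinct words, and that no bi-infinite sequence has two decompositions into these words. A code induces a continuous, injective, $\Delta$-equivariant map $[y,\gamma]\mapsto[\theta y,\gamma]$.

### Frames and refinements

A *frame* $\mathcal F=(\Delta,L,A_1,\dots,A_d)$ consists of:

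- a finitely generated group $\Delta\le K$ containing $e$;
- an open subgroup $L\le K$ such that $\Lambda=\Delta\cap L$ is torsion-free of rank $d$;
- finite sets $A_i\subset\Lambda$ with $|A_i|\ge2$, each letter being its own weight.

We view $\Lambda$ as a lattice in $V=\Delta\otimes\mathbb R$, and impose two conditions.

**(F1)** The real span $V_i$ of each $A_i$ contains $e$, and $A_d$ generates $\Lambda$.

**(F2)** $V$ has a basis $e_1,\dots,e_d$ with $\sum_i e_i=e$ such that, in the sup norm of this basis,
$$A_i\subset U_i:=\{tu:\ t>0,\ \|u-e_i\|<2^{-i-2}\}.$$

Write $E_i=\langle A_i\rangle$, which is a lattice in $V_i$. Write $C_i=\{\sum_{a\in A_i}c_aa:c_a>0\}$. This convex cone is open in $V_i$ and is contained in the convex cone $U_i$. Fix two distinct letters $a_i,b_i\in A_i$.

Put $X(\mathcal F)=X(\Delta;A_1,\dots,A_d)$. It has a continuous equivariant projection to $K/L$, given by $[y,\gamma]\mapsto\gamma+L$.

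A *refinement* of $\mathcal F$ is a frame $\mathcal F'$ with $\Delta'\supset\Delta$ and $L'\subset L$, together with a continuous, injective, $\Delta$-equivariant map $X(\mathcal F')\to X(\mathcal F)$ compatible with the projections.

**Lemma 1.** *Let $\mathcal F$ be a frame.*

*(a) Let $\psi_i:\mathbb R\to V$, $1\le i\le d$, be piecewise linear paths with velocities in a compact subset of $U_i$. Then every point of $V$ has the form $\sum_i\psi_i(x_i)$.*

*(b) Any vectors $v_i\in U_i$ form a basis in which $e$ has positive coordinates.*

*(c) There is a finite $\Omega\subset\Delta$ such that every $[y,\gamma]$ equals some $[\sigma^ny,\gamma']$ with $\gamma'\in\Omega$. In particular, $X(\mathcal F)$ is compact.*

*Proof.* (a) Reparametrize so that $\|\psi_i'-e_i\|<2^{-i-2}$. The parameter still ranges over $\mathbb R$. In the basis $(e_i)$, the map $x\mapsto\sum\psi_i(x_i)$ is the identity plus a $\frac14$-Lipschitz map. It is onto by the contraction principle.

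(b) After rescaling the $v_i$, their matrix is $I+N$ with $\|N\|\le\frac14$. It is invertible, and $\|(I+N)^{-1}e-e\|\le\frac13$.

(c) Apply (a) to the polygonal paths through the vertices of the $y_i$. This gives $n$ with $\gamma-S(y,n)$ uniformly bounded in $V$. The map $\Delta\to V$ has finite kernel and discrete image, so only finitely many values arise. ∎

**Lemma 2.** *Let $Q\subset C_i$ be compact, and let $\kappa,m>0$. There is $\rho>0$ such that every $u\in E_i$ within distance $\kappa$ of $tQ$, for some $t\ge\rho$, can be written as $\sum_{a\in A_i}n_aa$ with integers $n_a\ge m$.*

*Proof.* By compactness, $Q\subset C_i+\eta\sum_{a\in A_i}a$ for some $\eta>0$. So $u$ is within $\kappa$ of a vector $\sum c_aa$ with all $c_a\ge t\eta$. Then $u-\sum\lfloor c_a\rfloor a$ lies in a finite subset of $E_i$ that does not depend on $t$. Fix an integer combination of letters for each element of this subset, and take $t$ large. ∎

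For $r\ge2$, an *$r$-filler* is a word over $A_i$ that begins and ends with $a_i^r$ and whose maximal runs of equal letters all have length at least two. If $u=\sum n_aa$ with all $n_a\ge2r$, then $u$ is the weight of an $r$-filler.

Words of the form $b_i\cdot(\text{filler})\cdots(\text{filler})$ have the unique decomposition property required of a code. Indeed, in any bi-infinite concatenation of them, the initial letters $b_i$ are the only runs of length one.

## 3. Adjoining an automorphism

**Proposition 3.** *Let $\mathcal F$ be a frame, and let $g\in L$ be such that $\Lambda+\mathbb Zg$ is torsion-free. Then $\mathcal F$ has a refinement with $\Delta'=\Delta+\mathbb Zg$ and $L'=L$.*

*Proof.* We have $\Delta'\cap L=\Lambda+\mathbb Zg$. Let $J\ni0$ be a finite generating set of $\Lambda$, let $u=\sum_{a\in A_d}a$, and let $N$ be a large integer. Keep $A_1,\dots,A_{d-1}$ unchanged.

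*Case 1: $g$ has finite order $q$ modulo $\Delta$.* Put $A_d'=Nu+g+J$. For large $N$ this gives a frame $\mathcal F'$ with the same basis. Let $B=(A_d')^q$, weighted by the sum of the entries. Its weights lie in $\Lambda$ and equal $qNu+O(1)$ as $N\to\infty$.

*Case 2: $g$ has infinite order modulo $\Delta$.* Put
$$A_d'=Nu-g+J,\qquad A_{d+1}'=g+J.$$
Each of these sets generates $\Lambda+\mathbb Zg$, so (F1) holds. Write $u=tu_0$ with $t>0$ and $\|u_0-e_d\|<2^{-d-2}$. Replace $e_d$ by the two vectors
$$e_{d+1}'=g/(Nt),\qquad e_d'=e_d-e_{d+1}'.$$
The new norm extends the old one. For $h\in J$,
$$\frac{Nu-g+h}{Nt}-e_d'=u_0-e_d+\frac h{Nt},\qquad \frac{g+h}{Nt}-e_{d+1}'=\frac h{Nt}.$$
So (F2) holds for large $N$, and we obtain a frame $\mathcal F'$. Let $B=A_d'\times A_{d+1}'$, weighted by the sum. Its weights lie in $\Lambda$ and equal $Nu+O(1)$.

In both cases every letter of the last track is congruent to $g$ modulo $\Delta$. Given $[y,\gamma]\in X(\mathcal F')$, we can therefore shift the last track, by an amount depending only on $\gamma$, so that the second coordinate lies in $\Delta$. The shifts $\sigma^n$ that preserve this property are those with $q\mid n_d$ in Case 1, and those with $n_d=n_{d+1}$ in Case 2. This gives a $\Delta$-equivariant homeomorphism
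$$X(\mathcal F')\cong X(\Delta;A_1,\dots,A_{d-1},B).$$
It respects the projections, because all weights lie in $L$.

Since $E_d=\Lambda$, Lemma 2 shows that for large $N$ each letter of $B$ has the weight of a word $b_d\cdot(2\text{-filler})$ containing as many copies of $a_d$ as we like. By moving copies of $a_d$ between the first and last runs of the filler, we make these words distinct. Together with the identity on the other tracks, this is a code into $(A_i)$. ∎

## 4. Making a fibre small

**Proposition 4.** *Let $\mathcal F$ be a frame, let $r\ge2$, and let $L^*\le K$ be open. There are a refinement $\mathcal F'$ with $\Delta'=\Delta$ and $L'\subset L^*$, and an element $z\in\Lambda$, with the following property. Every point of $X(\mathcal F')$ over $z+L'$ is mapped to a point $[y,0]\in X(\mathcal F)$ such that $y_j(m)=a_j$ for all $j$ and all $-r\le m<r$.*

*Proof.* We will code each new letter $w\in A_j'$ by $b_j$ followed by $r$-fillers. The *anchors* of $w$ are the weights of those prefixes of its code word that end between two fillers. An anchor has $a_j^r$ on both sides. So it suffices to arrange the following, where $\Lambda'=\Delta\cap L'$.

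> **(C)** For all $y'\in\prod_j(A_j')^{\mathbb Z}$ and $\gamma\in\Lambda'$, there are $n\in\mathbb Z^d$ and anchors $\alpha_j$ of $y_j'(n_j)$ such that $\gamma+z=S(y',n)+\sum_j\alpha_j$.

Here is the plan. A small shear will ensure that, when points of $\Lambda'$ are decomposed along the tracks as in Lemma 1(a), only a sparse set of positions on each track is used. These positions need not be lattice points. Each track therefore signals its rounding error by a displacement in the direction $e$. The last track, which generates $\Lambda$, corrects the total error.

**Step 1: directions.** For each $j$, choose a finite generating set $F_j$ of $E_j$ with $F_j+[-3,3]e\subset C_j$. For example, take $N\sum_{a\in A_j}a+(A_j\cup\{0\})$ with $N$ large. Let $Q_j\subset C_j$ be the convex hull of $F_j+[-3,3]e$.

For $f\in F_j$ choose rationals $s_f^+\in(1,2)$ and $s_f^-\in(-2,-1)$. The vectors $v_f^\pm=f+s_f^\pm e$ are the *directions* of track $j$. A *tuple* $\mathbf v=(v_1,\dots,v_d)$ is a choice of one direction for each track. Let $T$ be the number of tuples.

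By Lemma 1(b), $e=\sum_jt_j(\mathbf v)v_j$ with positive rationals $t_j(\mathbf v)$. If $v_i=f_i+s_ie$ and $e=\sum c_if_i$, then all $c_i>0$ and
$$1/t_j(\mathbf v)=\Big(1+\sum_i c_is_i\Big)\Big/c_j .$$
Regard the $s_f^\pm$ as variables. For different tuples these affine functions involve different sets of variables. So a generic choice gives
$$t_j(\mathbf v)\ne t_j(\mathbf v')\quad\text{for all }j\text{ and all }\mathbf v\neq\mathbf v'.\tag{1}$$

For $\iota=(j,\mathbf v)$, let $\lambda_\iota$ be the linear form on $V$ with $\lambda_\iota(e)=1$ and $\lambda_\iota(v_i)=0$ for $i\ne j$. It is rational on $\Lambda$, and $\lambda_\iota(v_j)=1/t_j(\mathbf v)$.

**Step 2: signals and offsets.** Choose $\eta>0$ such that every nonzero vector of $\Lambda$ has norm greater than $2d\eta$. Choose finite sets $\mathcal N_j\subset V_j$ such that every point of $V_j$ is within $\eta$ of $E_j+\mathcal N_j$.

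Let $\kappa\ge1+\eta$ bound the covering radius of $\Lambda$, the norms of the $b_j$, and the norms of all elements of the $\mathcal N_j$. Let $\rho$ satisfy Lemma 2 for every $Q_j$, with distance $(2d+9)\kappa$ and $m=2r$.

A *signal* of track $j$ is a map from the set of tuples to $\mathcal N_j$. We choose finite sets $D_j$ of positive integers, called *offsets*. Each offset in $D_j$ carries one signal of track $j$, and each signal is carried by $T^2+1$ offsets. For $\delta\in D=\prod_jD_j$ write $|\delta|=\sum_j\delta_j$. We require the following for all $j$ and $\mathbf v$.

- **(O1)** The numbers $t_j(\mathbf v)|\delta|$, for distinct $\delta\in D$, are at least $\rho$ apart.
- **(O2)** For $\mathbf v'\ne\mathbf v$ and $o\in D_j$, consider the set
$$\{t_j(\mathbf v)|\delta|-t_j(\mathbf v')|\delta'|:\ \delta,\delta'\in D,\ \delta_j=\delta_j'=o\}.$$
The sets belonging to distinct $o$ are at least $2\rho$ apart.
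- **(O3)** For $\delta\in D$, the vector $m_j(\mathbf v,\delta):=\delta_je-t_j(\mathbf v)|\delta|v_j$ lies in $E_j$.

To achieve this, regard the offsets as independent variables. Every difference occurring in (O1) or (O2) is a nonzero linear form in them. In (O2) this is because the coefficient of $o$ is nonzero, by (1). Choose positive integers at which none of these forms vanishes, and multiply them all by a large, sufficiently divisible integer. This also gives (O3), since $e,v_j\in\mathbb QE_j$. Note that
$$\sum_jm_j(\mathbf v,\delta)=0.\tag{2}$$

Let $B\ge\rho$ bound all the numbers $|\delta|$ and $t_j(\mathbf v)|\delta|$, and put $H=10B(T+1)$.

**Step 3: the shear.** Choose an integer $q\ge1$ such that every $q\lambda_\iota$ is integer-valued on $\Lambda$. For $\iota=(j,\mathbf v)$ choose distinct odd primes $p_\iota$ with $t_j(\mathbf v)p_\iota/q>3H$. Put $R=\prod_\iota p_\iota$ and
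$$\Pi=\{u\in V:\ q\lambda_\iota(u)\in p_\iota\mathbb Z\text{ for all }\iota\}.$$
By the Chinese remainder theorem there are a homomorphism $\mu:\Lambda\to\mathbb Z$ and a number $c\in\frac1q\mathbb Z$ such that, for all $\iota$,
$$\mu\equiv q\lambda_\iota\quad\text{and}\quad qc\equiv(p_\iota-1)/2\pmod{p_\iota}.$$

The continuous characters $K\to\mathbb R/\mathbb Z$ separate the points of $\Lambda$. By Pontryagin duality, their restrictions are dense in $\operatorname{Hom}(\Lambda,\mathbb R/\mathbb Z)$. Hence there are a continuous character $\chi$ of $K$ and an arbitrarily small linear form $\varepsilon$ on $V$ with
$$\chi=(\mu+q\varepsilon)/R\pmod 1\quad\text{on }\Lambda.$$

Define $\Xi u=u+\varepsilon(u)e$. Take $\varepsilon$ so small that $\Xi$ is invertible and
$$\|\Xi^{-1}m_j(\mathbf v,\delta)-m_j(\mathbf v,\delta)\|\le1,\qquad \Xi^{-1}\big(F_j+[-\tfrac52,\tfrac52]e\big)\subset Q_j\tag{3}$$
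for all $j,\mathbf v,\delta$. Since $e\in V_j$, the map $\Xi$ preserves $V_j$.

Put $L'=L\cap L^*\cap\ker\chi$. This is open because $K$ is profinite. For $\gamma\in\Lambda'$ we have $\mu(\gamma)+q\varepsilon(\gamma)\in R\mathbb Z$. Thus $q\varepsilon(\gamma)\in\mathbb Z$, and
$$q\lambda_\iota(\Xi\gamma)=q\lambda_\iota(\gamma)+q\varepsilon(\gamma)\in p_\iota\mathbb Z.$$
Therefore
$$\Xi\Lambda'\subset\Pi,\qquad \Xi(E_j\cap L')\subset E_j^\sharp:=(E_j+\mathbb Ze/q)\cap\Pi.\tag{4}$$
The second inclusion has finite index, because both groups are lattices in $V_j$.

**Step 4: the new letters.** For $f\in F_j$, the Chinese remainder theorem gives $k_f\in\mathbb Z$ with $f+k_fe/q\in\Pi$. These vectors and $Re/q$ generate $E_j^\sharp$. Hence, for any integer $n_0$, so do the *bricks*
$$nf+k'e/q,\qquad f\in F_j,\quad n\in\{n_0,n_0+1\},\quad 0\le k'<2R,\quad k'\equiv nk_f\ (\mathrm{mod}\ R).$$
A brick equals $x^+v_f^++x^-v_f^-$, where $x^++x^-=n$ and $s_f^+x^++s_f^-x^-=k'/q$. Take $n_0$ so large that $x^\pm>2H$ for every brick.

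Let $u$ be a positive multiple of the sum of all bricks of track $j$ that lies in $\Xi(E_j\cap L')$. Let $J\ni0$ be a finite generating set of that group. For large $N$, every element of $Nu+J$ is a nonempty sum of bricks. Put
$$A_j'=\Xi^{-1}(Nu+J).$$
This set generates $E_j\cap L'$, and it lies in $C_j$ by (3). So $\mathcal F'=(\Delta,L',A_1',\dots,A_d')$ is a frame.

For $w\in A_j'$, fix an expression of $\Xi w$ as an ordered sum of bricks. Traverse each brick with velocity $v_f^+$ for time $x^+$, and then with velocity $v_f^-$ for time $x^-$. This gives a path $\psi_w:[0,\ell_w]\to V_j$ from $0$ to $\Xi w$.

Call the time intervals just described *segments*. The *base* $\xi_I$ of a segment $I$ is the endpoint of $I$ at which its brick starts or ends. Thus $\psi_w(\xi_I)\in\Pi$. The first and last segments have bases $0$ and $\ell_w$.

**Step 5: crossings.** A *crossing* of $w\in A_j'$ is a triple $(I,\mathbf v,\tau)$ in which $I$ is a segment, $\mathbf v$ is a tuple whose $j$th entry is the direction of $I$, and the *time* $\tau\in\mathbb R$ satisfies
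$$\operatorname{dist}(\tau,I)\le B,\qquad \frac{\tau-\xi_I}{t_j(\mathbf v)}\in c+\frac{p_{j,\mathbf v}}q\mathbb Z.\tag{5}$$

Two crossings with the same tuple have times more than $H$ apart. On one segment this follows from the size of the primes. Two different segments with the same direction are not adjacent, so they are more than $2H$ apart.

The choice of $c$ gives $|\tau-\xi_I|\ge t_j(\mathbf v)p_{j,\mathbf v}/(3q)>H$. Since all segments are longer than $2H$, every crossing time lies in $[H,\ell_w-H]$.

For each crossing fix $\omega\in E_j$ and $\nu\in\mathcal N_j$ with
$$\big\|\Xi^{-1}\big(\psi_w(\xi_I)+(\tau-\xi_I)v_j\big)-\omega-\nu\big\|\le\eta.\tag{6}$$

Order the crossings by time, and cut them into *clusters* at all gaps larger than $10B$. Since $10BT<H$, a cluster cannot contain $T+1$ consecutive crossings, as two of them would share a tuple. A cluster therefore has length less than $H$, and its crossings have distinct tuples.

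For each cluster choose an offset $o\in D_j$ with two properties.

- The signal of $o$ sends $\mathbf v$ to $\nu$, for every crossing $(I,\mathbf v,\tau)$ in the cluster.
- The numbers
$$x=\tau-t_j(\mathbf v)|\delta|,\tag{7}$$
indexed by the crossings in the cluster and the $\delta\in D$ with $\delta_j=o$, are pairwise at least $\rho$ apart.

Such an offset exists. At least $T^2+1$ offsets have the first property. Numbers (7) coming from the same crossing are separated by (O1). By (O2), each pair of distinct crossings rules out at most one offset.

Numbers (7) from different clusters are at least $8B$ apart, and all of them are at least $H-B$ from $0$ and $\ell_w$. So all the numbers (7), together with $0$ and $\ell_w$, are pairwise at least $\rho$ apart.

Define $o_w:[0,\ell_w]\to[0,\max D_j]$ as follows. It equals the chosen offset on the $B$-neighbourhood of the interval spanned by each cluster, vanishes at $0$ and $\ell_w$, and is linear on the remaining intervals. Its slopes have absolute value at most $\frac18$. Put
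$$\tilde\psi_w=\psi_w+o_we.$$
By (3), both $\tilde\psi_w$ and $\Xi^{-1}\tilde\psi_w$ have velocities in $Q_j$. The latter path runs from $0$ to $w$.

**Step 6: the code.** Let $z\in\Lambda$ be a nearest lattice point to $\Xi^{-1}(ce)$. For a tuple $\mathbf v$ and $\delta\in D$, let $\nu_i$ be the value at $\mathbf v$ of the signal of $\delta_i$. Let $\beta(\mathbf v,\delta)\in\Lambda$ be a nearest lattice point to
$$z-\Xi^{-1}(ce)+\sum_i\nu_i .$$
Then $\|\beta(\mathbf v,\delta)\|\le(d+2)\kappa$.

Fix $w\in A_j'$. For every crossing $(I,\mathbf v,\tau)$ and every $\delta$ as in (7) for which $x\in I$, define
$$\alpha=\begin{cases}\omega+m_j(\mathbf v,\delta),&j<d,\\ \omega+m_d(\mathbf v,\delta)+\beta(\mathbf v,\delta),&j=d.\end{cases}\tag{8}$$
This lies in $E_j$, by (O3) and because $E_d=\Lambda$. Since $x\in I$ and $o_w(x)=\delta_j$,
$$\tilde\psi_w(x)=\psi_w(\xi_I)+(\tau-\xi_I)v_j+m_j(\mathbf v,\delta).$$
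So (3) and (6) give $\|\alpha-\Xi^{-1}\tilde\psi_w(x)\|\le(d+4)\kappa$.

List $b_j$, then the points (8) in increasing order of $x$, and then $w$. Each consecutive difference lies in $E_j$. As $Q_j$ is convex, it is within $(2d+9)\kappa$ of $tQ_j$ for some $t\ge\rho$. It is therefore the weight of an $r$-filler.

Let $\theta(w)$ be $b_j$ followed by these fillers. This word has weight $w$, and its anchors are the points (8). Distinct letters have distinct weights, so $\theta$ is a code and $\mathcal F'$ refines $\mathcal F$.

**Step 7: proof of (C).** Fix $y'$ and $\gamma\in\Lambda'$. On track $j$, concatenate the paths $\tilde\psi_w$ along the letters of $y_j'$, so that the resulting path passes through the points $\Xi S(y_j',m)$. By Lemma 1(a) there are $n\in\mathbb Z^d$ and times $x_j\in[0,\ell_{w_j}]$, where $w_j=y_j'(n_j)$, such that
$$\Xi\gamma+ce=\Xi S(y',n)+\sum_j\tilde\psi_{w_j}(x_j).$$

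Let $I_j$ be a segment containing $x_j$, with direction $v_j$ and base $\xi_j$. Put
$$\mathbf v=(v_j),\qquad \delta_j=o_{w_j}(x_j),\qquad |\delta|=\sum_j\delta_j,\qquad \tau_j=x_j+t_j(\mathbf v)|\delta|.$$
Since $|\delta|e=\sum_jt_j(\mathbf v)|\delta|v_j$, the last equation becomes
$$\Xi\gamma+ce=\Xi S(y',n)+\sum_j\big(\psi_{w_j}(\xi_j)+(\tau_j-\xi_j)v_j\big).\tag{9}$$

The vectors $\Xi\gamma$, $\Xi S(y',n)$ and $\psi_{w_i}(\xi_i)$ all lie in $\Pi$. Applying $\lambda_{j,\mathbf v}$ to (9) therefore gives the congruence in (5). Also $|\tau_j-x_j|\le B$, because $0\le\delta_i\le\max D_i$ for each $i$. So $(I_j,\mathbf v,\tau_j)$ is a crossing of $w_j$, and $\delta_j$ is the offset chosen for its cluster. In particular $\delta\in D$, and this crossing and $\delta$ define an anchor $\alpha_j$ by (8).

Let $\omega_j,\nu_j$ be the data (6) of these crossings. Applying $\Xi^{-1}$ to (9) shows that the lattice point
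$$\gamma+z-S(y',n)-\sum_j\omega_j$$
is within $d\eta$ of $z-\Xi^{-1}(ce)+\sum_j\nu_j$. By the choice of $\eta$, it is the unique nearest lattice point. The signal of $\delta_j$ sends $\mathbf v$ to $\nu_j$, so this lattice point is $\beta(\mathbf v,\delta)$. Now (2) and (8) give $\gamma+z=S(y',n)+\sum_j\alpha_j$. ∎

## 5. Excluding other automorphisms

Consider the frame $\mathcal F_0=(\mathbb Ze,K,\{e,2e\})$. Send $[y,\gamma]$ to the indicator function of
$$\{n\in\mathbb Z:\ \gamma+ne\text{ is a vertex of }y\}.$$
This embeds $X(\mathcal F_0)$ in $\{0,1\}^{\mathbb Z}$, with $e$ acting as the shift.

From now on, every frame is an iterated refinement of $\mathcal F_0$. By compactness, we may identify each $X(\mathcal F)$ with a subshift of $\{0,1\}^{\mathbb Z}$, and refinements with inclusions.

**Proposition 5.** *Let $\Phi,\Psi$ be sliding block codes on $\{0,1\}^{\mathbb Z}$, and let $h>0$. Then $\mathcal F$ has a refinement $\mathcal F'$, with the same $\Delta$ and $L$, such that $X(\mathcal F')$ has entropy less than $h$ and the following holds.*

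*Suppose that $Z\subset X(\mathcal F')$ is nonempty, closed and $\Delta$-invariant, and that $\Phi,\Psi$ restrict to mutually inverse homeomorphisms of $Z$ commuting with $\Delta$. Then $\Phi$ agrees on $Z$ with an element of $\Delta$.*

*Proof.* On track $i$, write $a=a_i$ and $b=b_i$, and let
$$y_i^*=\cdots aaa\,.\,bb\,a\,c_1\,a^2\,c_2\,a^3\,c_3\cdots,$$
where $(c_m)$ runs through $A_i\setminus\{a\}$, taking each value infinitely often. Its orbit closure $M_i$ is countable, and $y_i^*$ is the only point of $M_i$ with $bb$ at positions $0,1$. Put
$$M=\{[y,\gamma]:\ y\in\textstyle\prod_iM_i,\ \gamma\in\Delta\}.$$

By Lemma 1(c), $M$ is compact. It is countable, so it has zero entropy. The point $[y^*,0]$ is isolated in $M$, because the quotient map is open, and its $\Delta$-orbit is dense in $M$. This orbit is therefore the set of all isolated points. Consequently, every homeomorphism of $M$ commuting with $\Delta$ agrees with an element of $\Delta$.

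For $R\ge2$, let $W_i$ be a subword of $y_i^*$ that begins and ends with $a^R$ and contains every length-$R$ subword of $y_i^*$. Use the code words $W_i$ and $W_ic$, for $c\in A_i$. The occurrences of $bb$ give unique decomposition. The weights of these words are distinct, lie in $U_i$, and generate $E_i$. Taking these weights as the new letters defines a refinement $\mathcal F^R$. Every bi-infinite concatenation of the code words has exactly the same length-$R$ subwords as $y_i^*$.

We claim that any nonempty closed $\Delta$-invariant sets $Z_R\subset X(\mathcal F^R)$ converge to $M$ in the Hausdorff metric as $R\to\infty$. By Lemma 1(c), all points may be represented with second coordinate in $\Omega$, and $(y,\gamma)\mapsto[y,\gamma]$ is uniformly continuous on $Y\times\Omega$. Hence every point of $Z_R$ is close to $M$, uniformly for large $R$. Conversely, if $[y,\gamma_0]\in Z_R$, then invariance gives $[\sigma^ny,\gamma]\in Z_R$ for all $n\in\mathbb Z^d$ and $\gamma\in\Omega$. These points approximate every point of $M$. This proves the claim.

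In particular, for each fixed length, $X(\mathcal F^R)$ and $M$ have the same words of that length once $R$ is large. So the entropy of $X(\mathcal F^R)$ tends to $0$.

Suppose that for infinitely many $R$ there is a counterexample $Z_R$ to the last assertion of the proposition. Passing to the limit, $\Phi$ and $\Psi$ are mutually inverse homeomorphisms of $M$ commuting with $\Delta$. So $\Phi$ agrees on $M$ with some $\gamma\in\Delta$. The open set
$$\{x\in X(\mathcal F):(\Phi x)_0=(\gamma x)_0\}$$
contains $M$, and hence contains $Z_R$ for large $R$. By shift invariance, $\Phi=\gamma$ on $Z_R$, a contradiction. Thus $\mathcal F'=\mathcal F^R$ works for all large $R$. ∎

## 6. Proof of Theorem A

The conditions are necessary, since $\operatorname{Aut}(X)$ is countable and contains the shifts.

Conversely, let $\Gamma=\{g_1,g_2,\dots\}$ contain $G$. Enumerate all pairs $(\Phi_n,\Psi_n)$ of sliding block codes on $\{0,1\}^{\mathbb Z}$. Fix open subgroups $K_n\le K$ with trivial intersection.

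Starting from $\mathcal F_0$, use Proposition 3 to adjoin generators of $G$. This gives a frame with $\Delta=G$ and $L=K$. From now on $\Delta$ is dense in $K$. Put $z_0=0$. At stage $n\ge1$, refine the current frame three times.

1. Choose an open $L^*\le K_n$ meeting the finite torsion subgroup of $\Delta+\mathbb Zg_n$ trivially. Choose $r$ so large that
$$\{[y,z_{n-1}]:\ y_j(m)=a_j\text{ for all }j\text{ and }-r\le m<r\}$$
has diameter less than $1/n$. Apply Proposition 4, and put $z_n=z_{n-1}+z\in\Delta$. The fibre of the new space over $z_n+L'$ has diameter less than $1/n$.
2. By density, choose $g\in(g_n+\Delta)\cap L'$, and adjoin it by Proposition 3. The choice of $L^*$ guarantees the torsion-freeness hypothesis.
3. Apply Proposition 5 to $(\Phi_n,\Psi_n)$ with $h=1/n$.

Let $X_n,\Delta_n,L_n$ be the resulting data. The $X_n$ decrease, $\bigcup_n\Delta_n=\Gamma$, and $\bigcap_nL_n=0$. So $\Gamma$ acts on the nonempty compact set $X_\infty=\bigcap_nX_n$. The projections combine into a continuous $\Gamma$-equivariant map $\pi:X_\infty\to K$, which is onto because $G$ is dense.

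The cosets $z_n+L_n$ are nested, and they shrink to a point $z_\infty$. The fibre over $z_\infty$ has diameter zero, so it is a single point $x_\infty$.

Every nonempty closed $G$-invariant subset of $X_\infty$ maps onto $K$, and so contains $x_\infty$. Hence $X_\infty$ has a unique $G$-minimal subset $X$. By uniqueness, $X$ is $\Gamma$-invariant.

The system $(X,e)$ is a binary subshift of zero entropy. Therefore $x\mapsto((gx)_0)_{g\in G}$ identifies $X$ with a $G$-subshift. It is a Toeplitz subshift over $K$, and $\Gamma\le\operatorname{Aut}(X)$.

Finally, let $\varphi\in\operatorname{Aut}(X)$. It commutes with $e$, so $(\varphi,\varphi^{-1})$ is the restriction of some pair $(\Phi_n,\Psi_n)$. It commutes with $\Delta_n$, because $\operatorname{Aut}(X)\le K$ is abelian. Proposition 5, applied to $Z=X$, gives $\varphi\in\Delta_n$. Thus $\operatorname{Aut}(X)=\Gamma$. ∎

## 7. Proof of Theorem B

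We return to multiplicative notation and a general $G$, with shift action $(gx)(h)=x(hg)$.

### The lower bound

Let $g\in FC(G)$. Its $G$-conjugacy class is finite, so by density it is also its $K$-conjugacy class. Thus $y\mapsto yg^{-1}y^{-1}$ is a locally constant map $K\to G$. In particular, $FC(G)\le P$, and $g$ has open centralizer in $K$.

For any Toeplitz subshift $X$ over $K$, define
$$\varphi_g(x)=\big(\pi(x)g^{-1}\pi(x)^{-1}\big)\cdot x.$$
This map is continuous and commutes with $G$. It satisfies $\pi(\varphi_gx)=\pi(x)g^{-1}$, and its inverse is $\varphi_{g^{-1}}$. This proves (1).

### A realization criterion

**Proposition 6.** *The conclusion of Theorem B(2) holds for every $H\le P$ with the following property.*

$(*)$ *For every finitely generated $A\le H$, every $g\in P\setminus H$ and every neighbourhood $U$ of $1$ in $K$, there is $u\in U$ with $gug^{-1}\notin\{aua^{-1}:a\in\overline A\}$.*

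*Proof.* Let $A_n$ be increasing finitely generated groups with union $H$. If $H\neq P$, let $(g_n)$ list $P\setminus H$, with each element appearing infinitely often. If $H=P$, ignore all conditions involving $g_n$.

*Construction.* Choose an open normal subgroup $K_0$ such that the cosets $\zeta_iK_0$ are disjoint. Given $K_n$, choose an open normal subgroup $K_n'\subsetneq K_n$ of $K$. By $(*)$, choose $u_n\in K_n'\setminus\{1\}$ such that $g_nu_ng_n^{-1}$ is not in the compact set $O_n=\{au_na^{-1}:a\in\overline{A_n}\}$.

Then choose an open normal subgroup $K_{n+1}\subset K_n'$ of $K$ so small that
$$u_n\notin K_{n+1}\quad\text{and}\quad g_nu_ng_n^{-1}\notin W_n:=O_nK_{n+1}.$$
We also arrange that $\bigcap_nK_n=\{1\}$. The set $W_n\subset K_n'\setminus K_{n+1}$ is nonempty, clopen, and invariant under conjugation by $A_n$.

Define a locally constant function $f$ on $K\setminus\{\zeta_0,\dots,\zeta_s\}$ by
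$$f=(i,\ n\bmod(i+1))\ \text{ on }\zeta_iW_n,\qquad f=\star\ \text{ elsewhere}.$$
It takes finitely many values, and it has exactly $i+2$ limit values at $\zeta_i$.

The set $K^\circ=K\setminus\bigcup_iG\zeta_i$ has countable complement, so it is dense. For $y\in K^\circ$ put $x_y(g)=f(gy)$. Let $X$ be the closure of $\{(y,x_y):y\in K^\circ\}$, and let $\pi$ be the first projection.

If $(y,x)\in X$, then $x(g)=f(gy)$ whenever $gy\notin\{\zeta_0,\dots,\zeta_s\}$. So the fibres over $K^\circ$ are single points, which makes $X$ minimal. The points over $\zeta_i$ correspond, through $x(1)$, to the $i+2$ limit values of $f$ at $\zeta_i$.

Suppose that $(y,x)$ and $(y',x)$ both lie in $X$, and put $w=y^{-1}y'$. By density of $Gy$, we have $f(tw)=f(t)$ for all $t$ outside a finite set. So $f$ has exactly two limit values at $w$, which forces $w=1$. The second projection therefore identifies $X$ with a subshift. It is a Toeplitz subshift over $K$.

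*The inclusion $H\le\operatorname{Aut}(X)$.* Let $h\in H$, and write $\zeta_ih=h_i\zeta_i$ with $h_i\in G$. Conjugation by $h$ preserves $W_n$ for all large $n$. Hence, for $y=h_i\zeta_iu$ with $u\neq1$ close to $1$,
$$f(yh^{-1})=f(\zeta_ihuh^{-1})=f(\zeta_iu)=f(h_i^{-1}y).$$
Away from the points $\zeta_ih$, the function $y\mapsto f(yh^{-1})$ is locally constant. So $(y,x_y)\mapsto f(yh^{-1})$ extends continuously to $X$.

It follows that $(y,x_y)\mapsto(yh^{-1},x_{yh^{-1}})$ extends to a continuous equivariant self-map of $X$. The same construction for $h^{-1}$ gives its inverse.

*The inclusion $\operatorname{Aut}(X)\le H$.* Let $\varphi\in\operatorname{Aut}(X)$ correspond to $h\in K$. It preserves the sizes of fibres, so $\zeta_ih^{-1}\in G\zeta_i$ for every $i$. Thus $h\in P\le G$.

The homeomorphism $x\mapsto h\cdot\varphi(x)$ covers $y\mapsto hyh^{-1}$, and it permutes the two points over $1$. By continuity and compactness, there is a permutation $\tau$ of the two limit values of $f$ at $1$ such that
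$$f(hyh^{-1})=\tau(f(y))$$
for all $y\in K^\circ$ near $1$. By density, this holds for all $y\ne1$ near $1$.

On the nonempty conjugation-invariant sets $K_n\setminus K_n'$ we have $f=\star$, so $\tau$ is the identity. Taking $y=u_n$ gives $hu_nh^{-1}\in W_n$ for all large $n$. Hence $h\ne g_n$ for all large $n$, and so $h\in H$. ∎

### Verification of $(*)$

For $H=P$ the condition is vacuous.

Let $H=FC(G)$. A finitely generated $A\le H$ centralizes an open subgroup $N$ of $K$, and so does $\overline A$. An element $g\notin FC(G)$ has non-open centralizer. It therefore fails to commute with some $u\in U\cap N$. This proves (2).

Finally, let $G$ be free of finite rank $m\ge2$, let $K$ be its profinite completion, and let $H\le P$ be arbitrary. By M. Hall's theorem [H], finitely generated subgroups of $G$ are closed in the profinite topology. So there is an open normal subgroup $N\subset U$ with $g\notin\overline AN$.

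Put $N_0=G\cap N$ and $Q=G/N_0$, and choose a prime $p$ not dividing $|Q|$. By Gaschütz's theorem [Ga], there is an isomorphism of $\mathbb F_pQ$-modules
$$N_0/[N_0,N_0]N_0^p\cong\mathbb F_p\oplus(\mathbb F_pQ)^{m-1}.$$
Choose $u\in N_0$ whose class has trivial stabilizer in $Q$. The finite group $G/[N_0,N_0]N_0^p$ is a quotient of $K$, so the centralizer of $u$ in $K$ lies in $N$. If $gug^{-1}=aua^{-1}$ with $a\in\overline A$, then $a^{-1}g\in N$, a contradiction. This proves (3). ∎
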